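\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.5cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{problem}{Problem}
\theoremstyle{remark}
\newtheorem{fact}{Fact}

\newcommand{\Z}{\mathcal{Z}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\F}{\mathcal{F}}
\DeclareMathOperator{\poly}{poly}

\begin{document}
\title{Agreement on Long Values against General Byzantine Adversaries}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the number of bits that $n$ parties must exchange in order to agree, without error, on a long $L$-bit value. The sets of parties that may be Byzantine form an arbitrary $Q^d$ adversary structure, that is, no $d$ of them cover all the parties, where $d\geq3$.

Mizrahi and Wattenhofer \cite{MW26} proved that such structures can force $\Omega(Ln^{1+1/d})$ bits, and conjectured that this is tight in synchronous networks. We prove their conjecture. More precisely, we show that for every single structure, synchronous agreement and broadcast cost $\Theta(\tau Ln)$ bits for large $L$, where $\tau\leq n^{1/d}$ is the least weight of a fractional hitting set of the possible sets of honest parties.
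We then determine the worst-case cost in asynchronous networks, which turns out to be polynomially larger. Reliable broadcast and agreement cost $\Theta(Ln^{1+1/(d-2)})$ bits, and $\Theta(Ln^{1+1/\lfloor d/2\rfloor})$ bits if the parties must halt when they output. In particular, under the optimal condition $Q^3$, no error-free protocol improves on the $O(Ln^2)$ bits of Bracha's broadcast by more than a constant factor in the worst case.
\end{abstract}

\section{Introduction}

Byzantine agreement and its relatives have a common form. There is a set $P$ of $n$ parties, some of which are corrupted and behave arbitrarily, and the honest parties must all output the same $L$-bit value. In \emph{agreement} \cite{LSP82}, every party has an input, and if the honest parties have a common input then they must output it. In \emph{broadcast}, only a designated sender has an input, which must be the output if the sender is honest. \emph{Interactive consistency} asks for $n$ broadcasts, one by each party. \emph{Reliable broadcast} \cite{Bracha87} is the asynchronous form of broadcast, in which the honest parties are obliged to output only if the sender is honest or one of them has output. We are concerned with the communication that these tasks need when $L$ is large compared with $n$.

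\noindent
\textbf{Threshold adversaries:} Suppose that any $t<n/3$ parties may be corrupted. Sending whole values between all pairs of parties costs $O(Ln^2)$ bits, whereas the lower bound for $t=\Theta(n)$ is only $\Omega(Ln)$ \cite{FH06}. Fitzi and Hirt \cite{FH06} attained $O(Ln)$ for large $L$ with a small probability of error, and Liang and Vaidya \cite{LV11} did so without error. Chen \cite{Chen21} reduced the cost to $O(Ln+n^2\log n)$. The same bound holds in asynchronous networks, for reliable broadcast \cite{ADD22} and for the reduction of agreement to binary agreement \cite{MW25}. Thus, against threshold adversaries, asynchrony does not change the order of the cost per bit.

\noindent
\textbf{General adversaries:} Hirt and Maurer \cite{HM00} replaced the threshold by an \emph{adversary structure} $\Z$. This is a family of subsets of $P$, closed under taking subsets, and the adversary may corrupt any one member of it. The complement of a member of $\Z$ is a \emph{quorum}, and $\Q$ denotes the family of quorums. The set $H$ of honest parties is a quorum. The structure is $Q^d$ if no $d$ of its members cover $P$, that is, if any $d$ quorums have a common party. The condition $Q^3$ generalizes $t<n/3$, and it is the condition under which error-free agreement is possible \cite{HM00,FM98,Choudhury23}. We assume $Q^d$ with $d\geq3$ throughout, and use two simple facts freely. A set outside $\Z$ contains an honest party, and the intersection of two quorums is outside $\Z$.

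\noindent
\textbf{Long values and general adversaries:} The codes used against threshold adversaries rely on a constant fraction of the parties being honest, which a $Q^d$ structure does not guarantee. Mizrahi and Wattenhofer \cite{MW26} showed that this has a price. For structures built from projective spaces, they proved that error-free synchronous agreement and broadcast need $\Omega(Ln^{1+1/d})$ bits, and that interactive consistency needs $\Omega(Ln^{2+1/d})$ bits. They proved the same $\Omega(Ln^{1+1/d})$ bound for asynchronous protocols whose parties halt when they output, even if faulty parties only omit messages. They say the following about their bound.
\begin{quote}
\textit{While we can only conjecture that this bound is tight in the synchronous setting, we know that it is tight in the asynchronous setting for all large $L$.}
\end{quote}
The asynchronous upper bound referred to here is for omission faults. For error-free protocols against Byzantine faults and arbitrary $Q^d$ structures, we know of no earlier upper bound better than $O(Ln^2)$, in either kind of network.

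\noindent
\textbf{The model:} The parties know $\Z$ and are pairwise connected by authenticated channels, which may be private. The adversary is computationally unbounded and sees the inputs and outputs of the honest parties. In an asynchronous network it also schedules the messages, but must eventually deliver those between honest parties. A protocol is \emph{error-free} if no execution produces a forbidden output, and the required outputs are produced with probability one. It is \emph{terminating} if every honest party halts when it outputs. Its \emph{cost} is the expected number of bits sent by honest parties, for the worst inputs and adversary. As in the tagged model discussed in \cite{MW26}, a message is a self-delimiting string which names its sender, its receiver and, in a synchronous network, its round. This only prevents information from being sent for free by silence.

A \emph{fractional hitting set} of a family $\F$ of subsets of $P$ is an assignment of weights $x_j\geq0$ to the parties, such that every member of $\F$ has weight at least $1$. We write $\tau(\F)$ for the least possible total weight. The number $1/\tau(\Q)$ is known as the load of the quorum system \cite{NW98}.

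\noindent
\textbf{Our results:} We determine the cost of error-free agreement and broadcast for large $L$, in the worst case over $Q^d$ structures, for every fixed $d\geq3$.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l|l|c|c}
Network & Cost & Upper bound & Lower bound\\\hline
Synchronous & $\Theta(Ln^{1+1/d})$ & Theorem \ref{thm_sync} & \cite{MW26}, Theorem \ref{thm_lb_sync}\\
Asynchronous & $\Theta(Ln^{1+1/(d-2)})$ & Theorems \ref{thm_rb}, \ref{thm_aba} & Theorem \ref{thm_lb_async}\\
Asynchronous, terminating & $\Theta(Ln^{1+1/\lfloor d/2\rfloor})$ & Theorem \ref{thm_term} & Theorem \ref{thm_lb_term}
\end{tabular}
\end{center}
In Section \ref{sec_sync} we give synchronous protocols of cost $O(\tau(\Q)Ln)+\poly(n)$, which proves the conjecture of \cite{MW26}. In Section \ref{sec_async} we give the asynchronous protocols. In Section \ref{sec_lb} we prove the lower bounds. The synchronous lower bound holds for every structure, so the synchronous protocols are optimal for each $\Z$ individually. The asynchronous lower bounds are polynomially larger than those of \cite{MW26}, and equal $\Omega(Ln^2)$ when $d=3$. We list some remaining questions in Section \ref{sec_open}.

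Our upper bounds have additive terms that are independent of $L$, and we do not optimize them. Local computation is polynomial in $n$, $L$ and the number of minimal quorums.

\section{Synchronous networks: The Spreading Algorithm}\label{sec_sync}

In this section we combine dispute control \cite{BH06,LV11,HR14} with a code in which the parties hold shares of unequal lengths. We begin with the code, which is used throughout the paper. A family is \emph{$k$-wise intersecting} if any $k$ of its members, not necessarily distinct, have a common element. The first lemma is a standard consequence of duality. The case $k=2$ is in \cite{NW98}, and a closely related statement is used in \cite{MW26}.

\begin{lemma}\label{lem_tau}
If a nonempty family $\F$ of subsets of $P$ is $k$-wise intersecting, with $k\geq1$, then $1\leq\tau(\F)\leq n^{1/k}$.
\end{lemma}

\begin{proof}
Let $\tau=\tau(\F)$. Clearly $\tau\geq1$. By linear programming duality, there is a probability distribution on $\F$ under which each party lies in the chosen set with probability at most $1/\tau$. Choose $k$ sets independently. Their intersection is never empty, and its expected size is at most $n\tau^{-k}$. Hence $\tau^k\leq n$.
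\end{proof}

To \emph{cut} an $L$-bit value into $K$ \emph{blocks}, we pad it with zeros to $KB$ bits and divide it evenly. Here the block length $B$ is the least multiple of $n$ that is at least $L/K$ and at least $2n\log_2n$. Thus $KB\leq L+O(Kn\log n)$.

\begin{lemma}\label{lem_shares}
Let $\F$ be a nonempty family of nonempty subsets of $P$. One can associate with every block $u$ and party $j$ a string, called $j$'s share of $u$, whose length does not depend on $u$, so that the following hold. The $n$ shares have total length at most $2\tau(\F)B$, and for every $S\in\F$, the shares of the parties in $S$ determine $u$.
\end{lemma}

\begin{proof}
Regard $u$ as a polynomial of degree less than $n$ over the field of size $2^{B/n}\geq n^2$. Let $x$ be an optimal fractional hitting set of $\F$, so that $x_j\leq1$ for all $j$. Give party $j$ its own $\lceil nx_j\rceil\leq n$ points of the field, and let its share be the values of $u$ at these points. There are at most $n\tau(\F)+n\leq2n\tau(\F)$ points in all, and every $S\in\F$ holds at least $n$ of them.
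\end{proof}

We fix one such scheme for each $\F$, and speak of \emph{$\F$-shares}. For short messages we rely on the following result.

\begin{fact}[Fitzi and Maurer, \cite{FM98}]\label{fact_bit}
For every $Q^3$ structure there is a deterministic error-free synchronous protocol for broadcasting one bit, whose cost and number of rounds are polynomial in $n$.
\end{fact}

Running copies in parallel, a party can therefore \emph{publish} $m$ bits in $\poly(n)$ rounds at cost $m\beta$, for an integer $\beta=\poly(n)$.

The Spreading algorithm broadcasts a value as follows. The sender $s$ cuts the value into $K=n^2\beta$ blocks. The parties maintain a common graph $D$ on $P$, initially empty, whose edges are called \emph{disputes}. They handle the blocks one after another, in the following steps. A missing or malformed block is read as the zero block.
\begin{enumerate}
\item Let $U$ be the component of $s$ in the complement of $D$. If $U$ is not a quorum, everyone takes the zero block as the result, and skips the remaining steps.
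\item The block is relayed from $s$ along a fixed spanning tree of $U$ which uses no dispute. Let $u_i$ be the block that party $i\in U$ then holds.
\item Every $j\in U$ sends its $\Q$-share of $u_j$ to every $i\in U$ with which it is not in dispute.
\item Every $i\in U$ checks that each such $j$ has sent it $j$'s share of $u_i$. It publishes either that all is well, or a \emph{complaint} naming one $j$ that has not. Complaints naming $i$ itself, a party outside $U$, or a party in dispute with $i$ are ignored.
\item If there is no complaint, every $i\in U$ takes $u_i$ as the result. Otherwise, every $i\in U$ publishes $u_i$, and the result is the block published by $s$. In this case one dispute is added. It is the first tree edge whose ends published different blocks, if there is one, and otherwise the pair $\{i,j\}$ of the first complaint.
\end{enumerate}

\begin{theorem}\label{thm_sync}
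For every $Q^3$ structure there are deterministic error-free synchronous protocols for broadcast and for agreement which take $\poly(n)$ rounds and cost $O(\tau(\Q)Ln)+\poly(n)$ bits. There is such a protocol for interactive consistency which costs $O(\tau(\Q)Ln^2)+\poly(n)$ bits. For a $Q^d$ structure, $\tau(\Q)\leq n^{1/d}$.
\end{theorem}

\begin{proof}
The last statement follows from Lemma \ref{lem_tau}. Consider the Spreading algorithm. We first claim that two honest parties are never in dispute. Honest neighbours in the tree hold equal blocks, so a dispute of the first kind has a corrupted end. A dispute $\{i,j\}$ of the second kind arises only if all published blocks are equal. If $i$ and $j$ were both honest, we would have $u_i=u_j$, and $i$ would not have complained about $j$. This proves the claim. Note also that the added pair was not previously a dispute.

By the claim, $H$ is either contained in $U$ or disjoint from it. If $U$ is a quorum, it meets $H$, so $H\subseteq U$. If $s$ is honest, then $H\subseteq U$, so $U$ is a quorum. The outcome of Step 1 is therefore correct, and so is the outcome of Step 5 when there is a complaint. Suppose there is none, and let $i,i'\in H$. For every $j\in H$, party $j$'s shares of $u_i$ and of $u_{i'}$ both equal its share of $u_j$. Since $H\in\Q$, Lemma \ref{lem_shares} gives $u_i=u_{i'}$. If $s$ is honest, this common block is $u_s$.

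Steps 1 to 4 cost at most $nB+2n\tau(\Q)B+\poly(n)$ bits per block. The blocks $u_i$ are published fewer than $n^2$ times in total, because each time adds a dispute. This costs at most $n^2\cdot nB\beta=nKB$ bits. Since $KB\leq L+\poly(n)$, the bound for broadcast follows. Interactive consistency is obtained by $n$ broadcasts.

For agreement, every party cuts its input into $n$ blocks, and these positions are handled in order. The least party that has not been \emph{dismissed} broadcasts its block for the current position. Every party then publishes whether the result equals its own block for that position. If those who say yes form a quorum, the result is accepted and the parties go on to the next position. Otherwise the broadcaster is dismissed. The output consists of the accepted blocks with the padding removed, or is $0^L$ if all parties get dismissed. The honest parties clearly agree. If they have a common input, no honest party is dismissed, and every accepted block was approved by an honest party, so they output that input. There are at most $2n$ broadcasts, each of $L/n+O(n\log n)$ bits.
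\end{proof}

\section{Asynchronous networks: The Free Quorum Algorithm}\label{sec_async}

In an asynchronous network, nobody can wait for the shares of all honest parties. The weights must therefore be chosen for the parties that are currently responding. The difficulty is that the adversary can stall a party as soon as it has been given weight, and so waste the work. We deal with this by treating an unanswered message as a temporary dispute. New work is given only to a quorum whose complement hits all the current disputes. A stalled pair can then hold up only one block at a time, and an erasure code makes up for the blocks held up at the end. The idea of repeatedly choosing a hitting set of the known conflicts appears in Feuerstein's algorithm for uniform service systems \cite{Feuerstein98} and in Jehl's quorum selection \cite{Jehl19}.

Given a value $v$ cut into $K\leq n^2$ blocks, regard the blocks as the coefficients of a polynomial over the field of size $2^B$. Its values $c_1(v),\ldots,c_{2K}(v)$ at $2K$ fixed points are the \emph{coded blocks} of $v$. Any $K$ blocks with distinct indices are the corresponding values of exactly one polynomial of degree less than $K$. We say that they \emph{decode} to the first $L$ bits of its coefficients.

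\begin{fact}[Bracha, \cite{Bracha87}; see \cite{CT19} for general structures]\label{fact_bracha}
For every $Q^3$ structure there is a deterministic error-free reliable broadcast protocol for $m$-bit values, of cost $O(n^2(m+\log n))$.
\end{fact}

A party \emph{announces} a message by sending it with this protocol, and a party \emph{accepts} the announcement when the protocol outputs it. Each of our algorithms has a fixed list of $\poly(n)$ instances of the protocol, each with a fixed sender and values of $\poly(n)$ bits. Malformed announcements are ignored. Hence announcements cost $\poly(n)$ bits in total, whatever the corrupted parties do.

\subsection{Reliable broadcast}

The Free Quorum algorithm uses $K=n^2$. The sender first sends its value to everyone. Let $v_j$ be the value that party $j$ receives, if any. There follow two stages.

\noindent
\textbf{Testing:} The sender starts test $b$, for $b=1,2,\ldots$ and $b\leq2K$, by announcing a quorum $Q_b$. Let $\F_b=\{Q_b\cap Q: Q\in\Q\}$. Once a party $j\in Q_b$ has $v_j$ and has accepted $Q_b$, it sends its $\F_b$-share of $c_b(v_j)$ to every member of $Q_b$, including itself. If the string that $i\in Q_b$ receives from $j$ equals $j$'s $\F_b$-share of $c_b(v_i)$, then $i$ announces $\mathrm{ack}(b,j,i)$.

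An ordered pair $(j,i)\in Q_b\times Q_b$ is \emph{open} in test $b$ from the start of the test until the sender accepts $\mathrm{ack}(b,j,i)$. A test that has been started is \emph{complete} if no pair is open in it. A quorum $Q$ is \emph{free} if no pair in $Q\times Q$ is open in any test. While fewer than $K$ tests are complete, the sender starts the next test as soon as some quorum is free, and uses that quorum. When $K$ tests are complete, it announces the set $C$ of their indices.

A party \emph{enters retrieval} when it has accepted a $K$-element set $C$ and, for every $b\in C$, the quorum $Q_b$ and all the acknowledgements $\mathrm{ack}(b,j,i)$ with $j,i\in Q_b$.

\begin{lemma}\label{lem_tests}
If the sender is honest, then every honest party enters retrieval. If some honest party enters retrieval, then all of them do, with the same $C$ and the same quorums $Q_b$. In that case, for every $b\in C$, all honest $i\in Q_b$ hold a value $v_i$ and have the same block $y_b=c_b(v_i)$.
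\end{lemma}

\begin{proof}
Let the sender be honest. Tests are started on free quorums, so no ordered pair is open in two tests at once. Hence at most $n^2=K$ tests are incomplete at any time. Fewer than $K$ are complete when a new test is due, so the limit $b\leq2K$ never stops the sender. Suppose that it never has $K$ complete tests, and consider the time after its last test has started. All honest parties hold the same value, so every open pair of honest parties is eventually acknowledged. Then $H$ is free and another test starts, a contradiction. Thus the sender announces $C$, and every honest party eventually accepts all the announcements that the sender has accepted.

The second statement follows from the properties of announcements. For the third, let $b\in C$ and $i,i'\in Q_b\cap H$. Both have acknowledged every $j\in Q_b\cap H$. Therefore $j$'s shares of $c_b(v_i)$ and of $c_b(v_{i'})$ both equal its share of $c_b(v_j)$. Since $Q_b\cap H\in\F_b$, the two blocks are equal.
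\end{proof}

\noindent
\textbf{Retrieval:} A party $i$ that has entered retrieval makes two passes over $C$. In the first pass it does the following for each $b\in C$. It waits until the parties that owe it no answer form a quorum $R$, and announces the \emph{request} $(b,R)$. Every member of $Q_b\cap R$ then owes $i$ an answer, until $i$ receives one from it for $b$. There is one announcement instance for each pair $(i,b)$. A party $j\in Q_b\cap R$ that has entered retrieval and accepts such a request, with $b\in C$ and $R\in\Q$, answers with its share of $y_b$ for the family
\[\F_{b,R}=\{Q_b\cap R\cap Q: Q\in\Q\}.\]

In the second pass, $i$ keeps a set $X$ of known liars, initially empty, and does the following for each $b\in C$. If all the answers for $b$ have arrived, and some block agrees with all the answers from outside $X$, it adopts this block. Otherwise it \emph{downloads} $y_b$. That is, it asks every member of $Q_b$ for the whole block, and waits until a set of members that is outside $\Z$ has sent the same block. It adopts this block, and adds to $X$ every party whose answer for $b$ disagrees with it. A party that has entered retrieval serves at most $2n$ downloads for each other party. Finally, $i$ outputs the value to which the adopted blocks decode. It continues to serve the others.

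\begin{lemma}\label{lem_retrieve}
If the honest parties enter retrieval, then each of them adopts $y_b$ for every $b\in C$.
\end{lemma}

\begin{proof}
Let $i$ be honest. Every honest party eventually answers the requests made to it. So whenever $i$ waits in the first pass, the set of parties owing no answer eventually contains $H$. Hence the first pass ends.

A download that ends returns $y_b$, since a set outside $\Z$ contains an honest party. Consequently $X$ contains only corrupted parties. A block adopted without a download thus has the same shares as $y_b$ on $Q_b\cap R\cap H\in\F_{b,R}$, and equals $y_b$.

It remains to show that downloads end. As $Q_b\cap H\notin\Z$, it suffices to show that $i$ makes at most $2n$ of them. A party that owes an answer is not asked for another. Hence, at the end of the first pass, answers are missing for at most $n$ indices. A download for any other index $b$ takes place only if some answer from outside $X$ disagrees with $y_b$. It therefore enlarges $X$, and there are at most $n$ such downloads.
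\end{proof}

\begin{theorem}\label{thm_rb}
For every $Q^d$ structure with $d\geq3$, the Free Quorum algorithm is a deterministic error-free reliable broadcast protocol of cost $O(Ln^{1+1/(d-2)})+\poly(n)$.
\end{theorem}

\begin{proof}
By Lemmas \ref{lem_tests} and \ref{lem_retrieve}, either no honest party outputs, or all of them output the value to which $(y_b)_{b\in C}$ decodes. If the sender is honest and has input $v$, the second case holds, and $y_b=c_b(v)$ for all $b\in C$.

The sender's first messages cost $O(nL)$ bits. The family $\F_b$ is $(d-1)$-wise intersecting, and $\F_{b,R}$ is $(d-2)$-wise intersecting. By Lemmas \ref{lem_tau} and \ref{lem_shares}, the shares of all the tests have total length at most $2K\cdot n\cdot2n^{1/(d-1)}B$. Since requests are announced, even a corrupted party gets answers for only one set $R$ for each $b$. The answers thus have total length at most $nK\cdot2n^{1/(d-2)}B$. Downloads take at most $n^2\cdot2nB=2nKB$ bits. There are $\poly(n)$ messages, and $KB\leq L+\poly(n)$.
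\end{proof}

\subsection{Agreement}

Asynchronous agreement needs randomness. As usual, we confine it to calls of a protocol for binary agreement.

\begin{fact}[Choudhury, \cite{Choudhury23}]\label{fact_aba}
For every $Q^3$ structure there is an error-free asynchronous protocol for binary agreement over private channels, whose cost is polynomial in $n$ and $|\Z|$.
\end{fact}

We first use such calls to put short messages in a common order, in the manner of Ben-Or, Kelmer and Rabin \cite{BKR94}. Let $E$ be a fixed set of $\poly(n)$ \emph{entries}, each of which may be \emph{posted} by one designated party, its author.

\begin{lemma}\label{lem_board}
With $|E|$ announcements and at most $|E|^2$ binary agreements, the parties can maintain a sequence of distinct entries, called the board, with the following properties. Every honest party reads the board in order, and eventually reads all of it. An entry with an honest author appears only after it has been posted, and it does eventually appear if it is posted.
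\end{lemma}

\begin{proof}
An entry is posted by announcing it. The parties proceed in epochs, each of which has one binary agreement for every entry not yet on the board. A party gives input $1$ to the agreement for $e$ when it has accepted $e$. As soon as some agreement of the epoch outputs $1$, it gives input $0$ to all those to which it has given no input yet. When all the agreements have output, it appends the entries with output $1$ in a fixed order, and begins the next epoch.

An agreement can output $1$ only after some honest party has given it input $1$, for otherwise all honest inputs could still be $0$. So only accepted entries are appended. Suppose that all honest parties reach an epoch. Nothing happens in it unless one of them, and hence each of them, accepts an entry $e$ that is not on the board. In that case some agreement outputs $1$ at some honest party, since otherwise all honest parties would give input $1$ for $e$. The entry of that agreement is accepted by all honest parties. They all give an input for it, obtain the output $1$, and hence give inputs to all the agreements of the epoch. Thus they all finish the epoch, and append the same nonempty list. There are at most $|E|$ such epochs, and they continue as long as an accepted entry is missing from the board.
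\end{proof}

\begin{theorem}\label{thm_aba}
For every $Q^d$ structure with $d\geq3$, there is an error-free asynchronous agreement protocol which uses $O(n^4)$ binary agreements and $O(Ln^{1+1/(d-2)})+\poly(n)$ further bits.
\end{theorem}

\begin{proof}
Let $v_i$ be the input of party $i$, and form its coded blocks with $K=n$. The entries of the board are the votes ``$i$ says yes to $b$'' and ``$i$ says no to $b$'', with author $i$, for $b\leq2n$. The following process is a function of the board.

Initially, index $p$ is assigned to party $p$, for $p=1,\ldots,n$. An index is \emph{settled} when, for the first time, its yes voters or its no voters form a set outside $\Z$. It is \emph{approved} in the first case. In the second case the party to which it is assigned is \emph{dismissed}. The process ends when $n$ indices are approved, or when the dismissed parties form a set outside $\Z$. Until then, a party whose index is approved is assigned the next unused index. Fewer than $2n$ indices are ever assigned.

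When an honest party $i$ reads that $b$ is assigned to $p$, it joins an instance of the Free Quorum algorithm in which $p$ sends $c_b(v_p)$. If this outputs $z_b$, then $i$ votes yes if $z_b=c_b(v_i)$, and no otherwise. In particular, an index is settled only after it has been assigned. If the process ends with $n$ approved indices, $i$ waits for their blocks $z_b$ and outputs the value to which they decode. If it ends in the other way, $i$ outputs $0^L$.

Suppose that the process never ends. Then the dismissed parties form a set in $\Z$, so some honest $p$ is never dismissed. The last index assigned to $p$ is never settled. But all honest parties receive its block and vote on it, and by $Q^3$ the quorum $H$ is not a union of two sets in $\Z$. This is a contradiction, so the process ends.

An approved index has an honest yes voter, so all honest parties obtain its block. Hence they all output the same value. If they have a common input $v$, then $z_b=c_b(v)$ for every approved $b$. Also, no honest party is dismissed, since that would take an honest no vote on its block. So the output is $v$. Finally, $|E|=4n^2$, and there are fewer than $2n$ reliable broadcasts, each of $L/n+O(n\log n)$ bits.
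\end{proof}

\subsection{Termination}

The parties in the protocols above must stay alive to serve others. To let them halt, we use the data dissemination scheme of Das, Xiang and Ren \cite{DXR21}, with shares chosen for the pairwise intersections of quorums.

\begin{theorem}\label{thm_term}
For every $Q^d$ structure with $d\geq3$, there are terminating error-free protocols for reliable broadcast and asynchronous agreement which send $O(Ln^{1+1/\lfloor d/2\rfloor})+\poly(n)$ bits. The agreement protocol uses $O(n^4)$ binary agreements in addition.
\end{theorem}

\begin{proof}
Run the protocol of Theorem \ref{thm_rb} or Theorem \ref{thm_aba}, and call it the inner protocol. Treat a value as a single block, and use shares for the family $\{Q\cap Q':Q,Q'\in\Q\}$. Each party applies each of the following rules at most once.
\begin{enumerate}
\item On \emph{learning} a value, from the inner protocol or by Rule 3, send every party $i$ a \emph{first message} containing $i$'s share of the value.
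\item On receiving first messages with the same content from a set outside $\Z$, send this content to everyone in a \emph{second message}.
\item If the second messages from some quorum are their senders' shares of one value, learn this value.
\item After applying Rules 1 and 2 and receiving first messages from a quorum, output the learned value and halt.
\end{enumerate}
To the inner protocol, a halted party looks like a slow one. So all its honest outputs equal one valid value $v$. By induction over time, honest parties learn only $v$ and send only the proper shares of $v$. Indeed, Rule 2 copies the message of an honest party. In Rule 3, the learned value has the same shares as $v$ on the intersection of a quorum with $H$.

Suppose that some honest party halts. Then the honest members of some quorum, who form a set outside $\Z$, have sent first messages to everyone. Hence every honest party applies Rule 2. Every honest party therefore learns $v$, by Rule 3 if not earlier, and applies Rule 1. So every honest party receives first messages from a quorum, and halts. If, on the other hand, no honest party ever halts, then the inner protocol runs undisturbed. Whenever it is obliged to output, all honest parties learn $v$, apply Rules 1 and 2, and halt. Thus the required outputs are produced.

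The family is $\lfloor d/2\rfloor$-wise intersecting, so the rules cost $O(Ln^{1+1/\lfloor d/2\rfloor})+\poly(n)$ bits. This also bounds the cost of the inner protocol, because $d-2\geq\lfloor d/2\rfloor$.
\end{proof}

\section{Lower bounds}\label{sec_lb}

In this section we show that none of our bounds can be improved, even by randomized error-free protocols. Two ideas are taken from \cite{MW26}. The messages between a party and a quorum must determine the output, and a party that halts must write blindly to those it has not heard from. The larger exponents come from new adversary structures, from a schedule that wakes the parties one at a time, and from the fact that a late party must also cope with false messages.

Let $L\geq3$. In each proof we describe an initial part $E_v$ of a fault-free execution, for every value $v$. In $E_v$, the sender has input $v$ or, in the case of agreement, every party has input $v$. For almost all random tapes, all the $E_v$ will be finite. We fix such tapes, and bound from below the average over $v$ of the number of bits sent in $E_v$. The same bound then holds for the expected cost on some input.

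\begin{lemma}\label{lem_count}
Let $i$ be a party and $\F$ a family of nonempty subsets of $P\setminus\{i\}$. For each value $v$, let $T(v)$ be a finite sequence of messages sent by or to $i$, and let $T_S(v)$ consist of those whose other end is in $S$. If $v\mapsto T_S(v)$ is one-to-one for every $S\in\F$, then the average total length of $T(v)$ is at least $\tau(\F)(L-2)$.
\end{lemma}

\begin{proof}
A sequence of messages is determined by its concatenation, and $2^L$ distinct binary strings have average length at least $L-2$. Let $x_j$ be the average total length of the messages exchanged with $j$, divided by $L-2$. Then $x$ is a fractional hitting set of $\F$.
\end{proof}

\begin{lemma}\label{lem_paste}
Let $E$ and $E'$ be finite initial parts of fault-free executions of an error-free protocol, with equally many rounds if the network is synchronous. Let $S\cup\{i\}$ be a quorum, with $i\notin S$. Suppose that the messages delivered between $i$ and $S$, listed in the order of sending, are the same in $E$ and $E'$. If a party of $S$ outputs $v$ in $E$, and $i$ outputs $v'$ in $E'$, then $v=v'$.
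\end{lemma}

\begin{proof}
Corrupt the parties outside $S\cup\{i\}$. Let them behave towards $S$ as in $E$, and towards $i$ as in $E'$. Give the parties of $S$ their inputs and tapes from $E$, and give $i$ its input and tape from $E'$. We claim that $S$ can be made to see $E$ while $i$ sees $E'$. The lemma then follows, since honest parties never output different values.

In a synchronous network the claim follows by induction on the round. In an asynchronous network, regard the sending of each message as a separate step, and let $m_1,\ldots,m_r$ be the common list. Cut each of $E$ and $E'$ into $r+1$ segments, just after the steps that send these messages. For $t=1,\ldots,r+1$, perform the steps of $S$ in the $t$'th segment of $E$, and the steps of $i$ in the $t$'th segment of $E'$. A message $m_u$ received in segment $t$ has $u<t$, so it has already been sent. All other messages between $i$ and $S$ are delayed.
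\end{proof}

\begin{theorem}\label{thm_lb_sync}
For every $Q^3$ structure, every error-free synchronous protocol for agreement or broadcast costs at least $\frac12(n-1)\tau(\Q)(L-2)$ bits. For interactive consistency the same holds with $nL$ in place of $L$.
\end{theorem}

\begin{proof}
Run all the $E_v$ for the same number of rounds, large enough for every party to output in each of them. Order the messages of a round by sender and receiver. There is at most one party $i$ for which $\{i\}$ is a quorum. For any other $i$, let $\F=\{Q\setminus\{i\}:Q\in\Q\}$, so that $\tau(\F)\geq\tau(\Q)$. By Lemma \ref{lem_paste}, the messages between $i$ and any $S\in\F$ determine $v$. By Lemma \ref{lem_count}, party $i$ sends or receives at least $\tau(\Q)(L-2)$ bits on average. Summing over $i$ counts each bit at most twice. For interactive consistency, let $v$ range over the vectors of $n$ inputs.
\end{proof}

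We now need projective spaces. Given $k\geq1$ and $m\geq2^{k+1}$, Bertrand's postulate provides a prime $q$ with $m^{1/k}/4\leq q\leq(m/2)^{1/k}$. Let $\Pi(k,m)$ be the projective space of dimension $k$ over the field of size $q$. It has fewer than $2q^k\leq m$ points, and any $k$ of its hyperplanes have a common point. Each point lies in less than a $1/q$ fraction of the hyperplanes. By averaging, every fractional hitting set of the hyperplanes has weight at least $q$. In particular, if the hyperplanes of $\Pi(d,n)$ are the minimal quorums, Theorem \ref{thm_lb_sync} gives the bound $\Omega(Ln^{1+1/d})$ of \cite{MW26}.

\begin{theorem}\label{thm_lb_async}
For every $d\geq3$ and all sufficiently large $n$, there is a $Q^d$ structure for which every error-free protocol for reliable broadcast or asynchronous agreement costs $\Omega(Ln^{1+1/(d-2)})$ bits.
\end{theorem}

\begin{proof}
Let $P$ be the disjoint union of $A$ and $I$, where $A$ is the set of points of $\Pi(d-2,\lfloor n/2\rfloor)$. Thus $|I|\geq n/2$. The sender, if there is one, lies in $A$. The minimal quorums are
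\[A\cup\{i\}\quad\text{for }i\in I,\qquad\text{and}\qquad\pi\cup I\quad\text{for hyperplanes }\pi\subseteq A.\]
Consider any $d$ of them. If they include at most one distinct set of the first kind, they share a party of $I$. Otherwise at most $d-2$ are of the second kind, and they all share a point of $A$. Hence the structure is $Q^d$.

The execution $E_v$ has one stage for each $i\in I$, in a fixed order. In the stage of $i$, only the parties of $A\cup\{i\}$ take steps, and only messages among them are delivered, oldest first. The stage ends when all these parties have output. They cannot distinguish this from an execution in which the parties of $I\setminus\{i\}$ are corrupted and have fallen silent. So the stage ends with probability one, and the outputs are $v$.

Fix $i\in I$ and a hyperplane $\pi$, and let $S=\pi\cup(I\setminus\{i\})$. No message between two parties of $I$ is delivered in $E_v$. So the messages delivered between $i$ and $S$ are just those between $i$ and $\pi$. By Lemma \ref{lem_paste} they determine $v$. By Lemma \ref{lem_count}, at least $q(L-2)$ bits pass between $i$ and $A$ on average. Summing over $i\in I$ gives at least $nq(L-2)/2$ bits, where $q=\Omega(n^{1/(d-2)})$.
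\end{proof}

For $d=3$ the hyperplanes are single points. The parties then form two groups, and a minimal quorum consists of one whole group and one party of the other. The proof shows that every pair of parties from opposite groups must exchange about $L$ bits.

\begin{theorem}\label{thm_lb_term}
For every $d\geq3$ and all sufficiently large $n$, there is a $Q^d$ structure for which every terminating error-free protocol for reliable broadcast or asynchronous agreement costs $\Omega(Ln^{1+1/\lfloor d/2\rfloor})$ bits.
\end{theorem}

\begin{proof}
Let $k=\lfloor d/2\rfloor$. Let $P$ be the disjoint union of two copies $A_0$ and $A_1$ of $\Pi(k,\lfloor n/3\rfloor)$, and a set $I$ of at least $n/3$ further parties. The sender, if there is one, lies in $A_0$. For a hyperplane $\pi$, let $\pi_0\subseteq A_0$ and $\pi_1\subseteq A_1$ be its copies. The minimal quorums are the sets $A_0\cup\pi_1$ and the sets $\pi_0\cup A_1$. Among any $2k+1$ of them, one kind occurs at most $k$ times, say the first. The hyperplanes $\pi_1$ of these have a common point in $A_1$, which also lies in every set of the second kind. Since $d\leq2k+1$, the structure is $Q^d$.

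In $E_v$, only the parties of $A_0\cup A_1$ take steps, until they have all output $v$ and halted. This happens with probability one, because $I\in\Z$. Fix $i\in I$ and a hyperplane $\pi$. We claim that the messages sent to $i$ by $\pi_0\cup\pi_1$ determine $v$. Suppose instead that they are the same in $E_v$ and $E_{v'}$, where $v\neq v'$. Consider the following two executions, in both of which the parties of $I\setminus\{i\}$ are corrupted and silent.

In the first, the honest set is $A_0\cup\pi_1\cup\{i\}$, and $E_v$ takes place. However, the corrupted parties of $A_1\setminus\pi_1$ send $i$ their messages from $E_{v'}$ instead. In the second, the honest set is $\pi_0\cup A_1\cup\{i\}$, and $E_{v'}$ takes place. However, the corrupted parties of $A_0\setminus\pi_0$ send $i$ their messages from $E_v$ instead. Each of these has positive probability, as it depends on finitely many random bits of $A_0\cup A_1$.

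In both executions $i$ is sent the same messages by every party. The adversary delivers them in the same order, and nothing else ever arrives, since the other honest parties have halted. Yet $i$ must output $v$ with probability one in the first execution, and $v'$ with probability one in the second. This contradiction proves the claim.

Each party lies in less than a $1/q$ fraction of the sets $\pi_0\cup\pi_1$, so this family has $\tau\geq q$. By Lemma \ref{lem_count}, every $i\in I$ is sent at least $q(L-2)$ bits on average. The total is at least $nq(L-2)/3$, where $q=\Omega(n^{1/k})$.
\end{proof}

\section{Open Problems}\label{sec_open}

Our synchronous bounds are tight for each structure, whereas the asynchronous ones are tight only in the worst case over $Q^d$ structures.

\begin{problem}
Find a parameter of $\Z$ that determines, up to a constant factor, the cost per bit of error-free reliable broadcast, with and without termination.
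\end{problem}

The additive terms in our protocols are large polynomials, and the synchronous protocols take polynomially many rounds. Against threshold adversaries, the cost $O(Ln)$ is reached already when $L$ is of order $n\log n$ \cite{Chen21}.

\begin{problem}
Determine how large $L$ must be for the bounds of this paper to be attained. Can the synchronous bound be attained with a constant number of rounds, apart from calls to binary agreement?
\end{problem}

Finally, our algorithms search for free quorums and solve linear programs with a constraint for every minimal quorum. The protocol of Fitzi and Maurer needs only to test whether a given set is in $\Z$.

\begin{problem}
Attain the same worst-case exponents with $\poly(n,L)$ local computation and a membership oracle for $\Z$.
\end{problem}

\begin{thebibliography}{99}

\bibitem{ADD22}
Nicolas Alhaddad, Sourav Das, Sisi Duan, Ling Ren, Mayank Varia, Zhuolun Xiang, and Haibin Zhang.
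\newblock Balanced Byzantine reliable broadcast with near-optimal communication and improved computation.
\newblock In {\em PODC}, 2022.

\bibitem{BH06}
Zuzana Beerliov\'a-Trub\'iniov\'a and Martin Hirt.
\newblock Efficient multi-party computation with dispute control.
\newblock In {\em TCC}, 2006.

\bibitem{BKR94}
Michael Ben-Or, Boaz Kelmer, and Tal Rabin.
\newblock Asynchronous secure computations with optimal resilience.
\newblock In {\em PODC}, 1994.

\bibitem{Bracha87}
Gabriel Bracha.
\newblock Asynchronous Byzantine agreement protocols.
\newblock {\em Information and Computation}, 75(2):130--143, 1987.

\bibitem{CT19}
Christian Cachin and Bj\"orn Tackmann.
\newblock Asymmetric distributed trust.
\newblock In {\em OPODIS}, 2019.

\bibitem{Chen21}
Jinyuan Chen.
\newblock Optimal error-free multi-valued Byzantine agreement.
\newblock In {\em DISC}, 2021.

\bibitem{Choudhury23}
Ashish Choudhury.
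\newblock Almost-surely terminating asynchronous Byzantine agreement against general adversaries with optimal resilience.
\newblock In {\em ICDCN}, 2023.

\bibitem{DXR21}
Sourav Das, Zhuolun Xiang, and Ling Ren.
\newblock Asynchronous data dissemination and its applications.
\newblock In {\em ACM CCS}, 2021.

\bibitem{Feuerstein98}
Esteban Feuerstein.
\newblock Uniform service systems with $k$ servers.
\newblock In {\em LATIN}, 1998.

\bibitem{FH06}
Matthias Fitzi and Martin Hirt.
\newblock Optimally efficient multi-valued Byzantine agreement.
\newblock In {\em PODC}, 2006.

\bibitem{FM98}
Matthias Fitzi and Ueli Maurer.
\newblock Efficient Byzantine agreement secure against general adversaries.
\newblock In {\em DISC}, 1998.

\bibitem{HM00}
Martin Hirt and Ueli Maurer.
\newblock Player simulation and general adversary structures in perfect multiparty computation.
\newblock {\em Journal of Cryptology}, 13(1):31--60, 2000.

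\bibitem{HR14}
Martin Hirt and Pavel Raykov.
\newblock Multi-valued Byzantine broadcast: the $t<n$ case.
\newblock In {\em ASIACRYPT}, 2014.

\bibitem{Jehl19}
Leander Jehl.
\newblock Quorum selection for Byzantine fault tolerance.
\newblock In {\em ICDCS}, 2019.

\bibitem{LSP82}
Leslie Lamport, Robert Shostak, and Marshall Pease.
\newblock The Byzantine generals problem.
\newblock {\em ACM Transactions on Programming Languages and Systems}, 4(3):382--401, 1982.

\bibitem{LV11}
Guanfeng Liang and Nitin Vaidya.
\newblock Error-free multi-valued consensus with Byzantine failures.
\newblock In {\em PODC}, 2011.

\bibitem{MW25}
Mose Mizrahi Erbes and Roger Wattenhofer.
\newblock Extending asynchronous Byzantine agreement with crusader agreement.
\newblock Preprint, 2025.

\bibitem{MW26}
Mose Mizrahi and Roger Wattenhofer.
\newblock Multivalued consensus: General adversaries require more communication.
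\newblock In {\em DISC}, 2026. arXiv:2608.17998.

\bibitem{NW98}
Moni Naor and Avishai Wool.
\newblock The load, capacity, and availability of quorum systems.
\newblock {\em SIAM Journal on Computing}, 27(2):423--447, 1998.

\end{thebibliography}
\end{document}
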